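\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title[Idempotents and nonabelian localization]
{Idempotents in equivariant $K$-theory and the nonabelian
localization formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the localization formula of Edidin and Graham
\cite{EG1} for the higher equivariant $K$-theory of a smooth algebraic
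space on which a complex linear algebraic group acts with finite
stabilizer.

The formula is reduced to an equality between two idempotents in the
Grothendieck ring, which is checked by taking traces on fibers. The
proof uses no maximal tori, flag bundles or Weyl groups, and no earlier
fixed point theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Localization theorems recover a class in equivariant $K$-theory from its
restrictions to fixed loci. They originate in the topological work of
Atiyah and Segal (see \cite{Seg}), and were carried over to algebraic
actions of diagonalizable groups by Nielsen \cite{Nie} and Thomason
\cite{Tho2}. For such a group acting on a smooth space $X$, restriction
to the fixed locus $X^h$, division by the Euler class of the normal
bundle, and pushforward together give the identity, once $K$-theory has
been localized at $h$.

Edidin and Graham \cite{EG1} found the corresponding statement for an
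arbitrary linear algebraic group $G$ acting with finite stabilizer. The
element $h$ is replaced by its conjugacy class $\Psi$, and the inclusion
of the fixed locus by the finite map
$$
f\colon S_\Psi=\{(g,x)\mid g\in\Psi,\ gx=x\}\longrightarrow X.
$$
Their main theorem \cite[Theorem 5.1]{EG1} is the formula
\begin{equation}\label{e.intro}
\alpha_\Psi=
f_*\left(\lambda_{-1}(N_f^*)^{-1}\cap(f^*\alpha)_{c_\Psi}\right).
\end{equation}
In it $\alpha$ is a class in the higher $K$-theory of equivariant
coherent sheaves on $X$, and $\alpha_\Psi$ is its component at $\Psi$.
The subscript $c_\Psi$ denotes projection to the \emph{central summand}
of the $K$-theory of $S_\Psi$, recalled in Section~\ref{ss.central}.

Because $f$ need not be an embedding, the usual self-intersection formula
is unavailable, and the proof in \cite{EG1} goes around it. A
localization theorem for central elements is first established for tori,
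then for connected reductive groups, then in general. For a product of
general linear groups, $S_\Psi$ is embedded in a partial flag bundle over
$X$, and \eqref{e.intro} is obtained from projection formulas and a sum
over a Weyl group orbit. An arbitrary $G$ is handled by embedding it in
such a product, chosen to suit $\Psi$. The later paper \cite{EG2} proves
a version for completions which allows infinite stabilizers; see
\cite{KN} for a derived form and \cite{KS} for applications to stacks.
The argument of \cite{EG2} retains the central localization theorem and
the change of groups, and organizes the middle step by means of a theorem
of Merkurjev.

The underlying decomposition of equivariant $K$-theory is due to Vistoli
\cite{Vis} for finite groups and to Vezzosi and Vistoli \cite{VV} for
actions with finite stabilizers. To\"en \cite{Toe1,Toe2} obtained a
decomposition and a Lefschetz--Riemann--Roch formula for separated
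Deligne--Mumford stacks, using descent for $K$-theory spectra and Chow
envelopes. The conormal bundle of the unramified map $f$, and the
invertibility of its twisted Euler class, already appear in his work.
Further results for stacks are in the theses \cite{Sch,Sal}.

In this paper we prove \eqref{e.intro} by computing the
self-intersection of $f$ directly. A class $a$ in the equivariant
Grothendieck ring has a \emph{character}, whose value at a pair $(g,x)$
with $gx=x$ is the trace of $g$ on the fiber of $a$ at $x$. An averaging
argument shows that a class with zero character acts nilpotently
(Proposition~\ref{p.nil}). Consequently \emph{an idempotent is determined
by its character}.

We use this principle twice. The space $S_\Psi\times_XS_\Psi$ of triples
$(g,g',x)$ is the disjoint union of the diagonal and the locus
$g\neq g'$. The diagonal contributes the expected factor
$\lambda_{-1}(N_f^*)$ to $f^*f_*$. The central summand is cut out by an
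idempotent $e$ whose character on the stabilizer of $(g,x)$ is the delta
function at $g$. The delta functions at $g$ and $g'$ have product zero,
so the locus $g\ne g'$ contributes nothing on this summand. It follows
that
$$
u=f_*\left(e\,\lambda_{-1}(N_f^*)^{-1}\right)
$$
is an idempotent whose character is the indicator function of $\Psi$. By
the principle again, $u$ is the projector $\alpha\mapsto\alpha_\Psi$, and
\eqref{e.intro} becomes the projection formula. All groups are treated at
once, and every computation takes place in a Grothendieck group.

The tools have classical sources. Proposition~\ref{p.nil} is an algebraic
analogue of Segal's nilpotence result for classes vanishing on all orbits
\cite[\S5]{Seg}, and its proof follows the pattern of Noetherian
induction in \cite{Tho2}. The splitting of $f^*f_*$ is a geometric form
of Mackey's double coset formula. The contribution of this paper is their
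combination into a proof of \eqref{e.intro}. We do not reprove the
extension to infinite stabilizers in \cite{EG2}.

\subsection{Conventions and notation}

Groups are linear algebraic groups over $\C$, possibly disconnected or
nonreductive. Spaces are quasi-separated algebraic spaces of finite type
over $\C$; they need not be separated. A point means a $\C$-point. Unless
we say otherwise, $K$-groups and the representation ring $R(G)$ have
complex coefficients. For $r\in R(G)$ we write $r(g)$ for the value of
its character at $g$. If $\Psi$ is the conjugacy class of a semisimple
element $h$, then $\m_\Psi$ is the maximal ideal
$\{r\in R(G)\mid r(h)=0\}$. For a vector bundle $E$ we put
$\lambda_{-1}(E)=\sum_i(-1)^i[\Lambda^iE]$.

\subsubsection{Stabilizers}\label{ss.stab}
The \emph{global stabilizer} $S_Y$ of a $G$-space $Y$ is the equalizer of
the action and the projection $G\times Y\to Y$. Its points are the pairs
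$(g,y)$ with $gy=y$. In the terminology of \cite{EG1}, the action has
\emph{finite stabilizer} if $S_Y\to Y$ is finite, and \emph{finite
stabilizers} if it is quasi-finite. In either case the fibers have
bounded cardinality, so there is an $n\geq1$ with $g^n=1$ for all
$(g,y)\in S_Y$.

\section{Characters and conjugacy classes}

The following standard lemma is all the group theory we need.

\begin{lemma}\label{l.group}
Let $h\in G$ be semisimple and let $n\ge1$. The solutions of $g^n=1$ form
finitely many conjugacy classes. There is an $r\in R(G)$ with $r(h)=1$
which vanishes at every solution not conjugate to $h$.
\end{lemma}

\begin{proof}
Recall why characters separate semisimple classes. By Mostow's theorem
\cite{Mos}, $G$ is the semidirect product of its unipotent radical and a
reductive group $L$, and every semisimple element is conjugate into $L$.
Representations of $L$ extend to $G$, so we may take $G=L$. Semisimple
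classes are closed \cite[Theorem 9.2]{Bor}, so distinct ones are
separated by regular class functions \cite[Ch.~1, Cor.~1.2]{MFK}. These
functions are spanned by characters, by the Peter--Weyl theorem.

On the variety $\{g^n=1\}$, which consists of semisimple elements, each
character takes finitely many values. Hence each connected component lies
in a single conjugacy class, and there are finitely many such classes.
For each one not containing $h$, choose an element of $R(G)$ which is $0$
on it and $1$ at $h$. Let $r$ be the product of these elements.
\end{proof}

\section{Idempotents in equivariant $K$-theory}

In this section we show that characters detect idempotents, and we
describe localization at $\m_\Psi$ in these terms.

\subsection{Standard facts}

For a $G$-space $Y$, let $G(G,Y)=\bigoplus_iG_i(G,Y)$ be the $K$-theory
of equivariant coherent sheaves. Let $K(G,Y)$ be the Grothendieck ring of
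equivariant perfect complexes, that is, of perfect complexes on the stack
$[Y/G]$. (Using complexes avoids any assumption about locally free
resolutions.) A \emph{bundle class} is a $\C$-linear combination of
classes of equivariant vector bundles. Bundle classes form a subalgebra
of $K(G,Y)$ containing the image of $R(G)$.

We use the following formal properties, for which see \cite{Tho1},
\cite[Appendix]{VV} and \cite[\S\S1--3]{Kha}. All maps are equivariant.

\begin{enumerate}
\item[(K1)] The commutative ring $K(G,Y)$ is contravariant in $Y$ and
acts on each $G_i(G,Y)$ by derived tensor product, written $\cap$. If $p$
is finite, then $p_*(p^*a\cap\beta)=a\cap p_*\beta$.

\item[(K2)] For an invariant closed subspace $Y'\subset Y$, the sequence
of $K(G,Y)$-modules
$$G_0(G,Y')\to G_0(G,Y)\to G_0(G,Y\smallsetminus Y')\to0$$
is exact.

\item[(K3)] If $Y$ is smooth, bounded coherent complexes are perfect, so
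$K(G,Y)=G_0(G,Y)$. A finite map $p\colon Y'\to Y$ of smooth spaces has a
derived pullback $p^*\colon G(G,Y)\to G(G,Y')$, and
$p_*(b\cap p^*\alpha)=p_*b\cap\alpha$ for $b\in K(G,Y')$.

\item[(K4)] These structures depend only on the stack $[Y/G]$. In
particular, if $Z\subset G$ is a closed subgroup and $Y$ is a $Z$-space,
restriction identifies the $G$-equivariant theories of $G\times_ZY$ with
the $Z$-equivariant theories of $Y$ (Morita equivalence).
\end{enumerate}

\subsection{The character of a class}

\begin{definition}
Let $a\in K(G,Y)$. The derived fiber of $a$ at a point $y$ is a virtual
representation $a_y$ of the stabilizer $G_y$. The \emph{character} of $a$
is the function $\chi_a(g,y)=a_y(g)$ on the points of $S_Y$.
\end{definition}

The map $a\mapsto\chi_a$ is a homomorphism of $\C$-algebras. It satisfies
$\chi_{p^*a}(g,y)=\chi_a(g,p(y))$ and $\chi_a(kgk^{-1},ky)=\chi_a(g,y)$.

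\begin{prop}\label{p.nil}
Let $G$ act on $Y$ with finite stabilizers. If $a\in K(G,Y)$ has zero
character, then a power of $a$ annihilates $G_0(G,Y)$. In particular, $a$
is nilpotent if $Y$ is smooth.
\end{prop}

\begin{proof}
By (K2) we may assume that $Y$ is reduced and nonempty. It suffices to
find a nonempty invariant open set $U$ with $a|_U=0$. Indeed, $a$ then
maps $G_0(G,Y)$ into the image of $G_0(G,Y\smallsetminus U)$, and by
Noetherian induction a power of $a$ annihilates that group.

We are therefore free to shrink $Y$. First make the cohomology sheaves of
the finitely many complexes occurring in $a$ locally free, so that $a$ is
a bundle class. Then arrange that $[Y/G]\simeq[V/\Gamma]$ with $V$ an
affine scheme and $\Gamma$ a finite group. This is possible by
\cite[Corollaire 6.1.1]{LMB}, whose short proof is recalled in the
Appendix.

Fix a point $v\in V$. We have $a_v=0$ in $R(\Gamma_v)$, because its
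character vanishes. Taking the fiber at $v$ is a homomorphism of integral
Grothendieck groups, and $\C$ is flat over $\ZZ$. So $a$ is a linear
combination of finitely many differences $[E]-[F]$ of $\Gamma$-bundles
with $E_v\simeq F_v$ as representations of $\Gamma_v$.

Such an isomorphism extends by translation to an equivariant isomorphism
over the finite set $\Gamma v$. Since $V$ is affine, the latter lifts to
a homomorphism $E\to F$. The average of this lift over $\Gamma$ is an
equivariant homomorphism with the same restriction to $\Gamma v$, and so
it is an isomorphism on an invariant neighborhood of $v$. On the
intersection of these finitely many neighborhoods, $a$ is zero.
\end{proof}

\begin{cor}\label{c.idem}
Let $G$ act with finite stabilizers on a smooth space $Y$.

(a) Two idempotents of $K(G,Y)$ with the same character are equal.

(b) For every bundle class $a$ there is a polynomial $q\in\C[t]$ such
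that $a\,q(a)$ is an idempotent whose character is the indicator function
of the set $\{\chi_a\neq0\}$.
\end{cor}

\begin{proof}
(a) The difference $d$ of the two idempotents satisfies $d^3=d$. It is
nilpotent by Proposition~\ref{p.nil}, so it is zero.

(b) With $n$ as in Section~\ref{ss.stab}, stabilizer elements act on the
fibers of a bundle with eigenvalues that are $n$-th roots of unity. Thus
$\chi_a$ takes finitely many values. Let $P(t)=\prod(t-c)$, the product
being over the nonzero values $c$. Then $aP(a)$ has zero character, so
$a^mP(a)^m=0$ for some $m\geq1$. By the Chinese remainder theorem there
is a $q$ such that $t\,q(t)$ is congruent to $0$ modulo $t^m$ and to $1$
modulo $P(t)^m$. Then $a\,q(a)$ is idempotent, and $c\,q(c)=1$ for every
nonzero value $c$.
\end{proof}

\subsection{The idempotent of a conjugacy class}

\begin{prop}\label{p.decomp}
Let $G$ act with finite stabilizers on a smooth space $Y$, and put
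$M=G(G,Y)$. For each semisimple conjugacy class $\Psi$ there is an
idempotent bundle class $\eps_\Psi$ whose character at $(g,y)$ is $1$ if
$g\in\Psi$ and $0$ otherwise. The localization map $M\to M_{\m_\Psi}$ is
zero on $(1-\eps_\Psi)M$ and restricts to an isomorphism
$\eps_\Psi M\to M_{\m_\Psi}$.
\end{prop}

\begin{proof}
Choose $h\in\Psi$, take $n$ as in Section~\ref{ss.stab}, and take $r$ as
in Lemma~\ref{l.group}. Corollary~\ref{c.idem}(b), applied to the image
of $r$ in $K(G,Y)$, produces $\eps_\Psi$.

The classes $r(1-\eps_\Psi)$ and $(s-s(h))\eps_\Psi$, for $s\in R(G)$,
have zero character and are therefore nilpotent. Hence $(1-\eps_\Psi)M$
is killed by a power of $r\notin\m_\Psi$, while every $s\notin\m_\Psi$
acts on $\eps_\Psi M$ as a nonzero scalar plus a nilpotent operator, and
so invertibly.
\end{proof}

By Corollary~\ref{c.idem}(a) and Lemma~\ref{l.group}, the $\eps_\Psi$ are
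orthogonal, only finitely many are nonzero, and their sum is $1$. This
recovers the decomposition $M=\bigoplus_\Psi M_{\m_\Psi}$ used in
\cite{EG1}, and shows that the component of $\alpha\in M$ at $\m_\Psi$ is
\begin{equation}\label{e.component}
\alpha_\Psi=\eps_\Psi\cap\alpha .
\end{equation}

\section{The global stabilizer and its self-intersection}

Throughout this section $G$ acts with finite stabilizer on a smooth space
$X$. We fix a semisimple element $h$, with conjugacy class $\Psi$ and
centralizer $Z$. The inverse images of $\Psi$ and of $h$ under $S_X\to G$
are denoted $S=S_\Psi$ and $X^h$, and $f\colon S\to X$ is the projection.
Our aim is to compute $f^*f_*$ on the central summand.

\subsection{The normal bundle}

Since $S$ maps equivariantly to $\Psi=G/Z$ with fiber $X^h$, we have
$S=G\times_ZX^h$.

\begin{lemma}\label{l.normal}
The space $S$ is smooth and $f$ is finite and unramified, so that
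$N_f=f^*T_X/T_S$ is an equivariant vector bundle. At a point
$(g,x)\in S$, the action of $g$ on the fiber of $N_f$ does not have $1$
as an eigenvalue.
\end{lemma}

\begin{proof}
The class $\Psi$ is closed, so $S$ is closed in $S_X$ and $f$ is finite.
The fibers of $f$ are closed subschemes of finite group schemes over
$\C$. They are thus reduced, and $f$ is unramified.

Let $x\in X^h$. Then $h$ has finite order, so the completed local ring of
$X$ at $x$ has a system of coordinates consisting of eigenvectors of $h$.
The ideal of $X^h$ is generated by those with eigenvalue different from
$1$. Hence $X^h$ is smooth with tangent space $(T_xX)^h$, and $S$ is
smooth too. The image of $df$ at $(h,x)$ contains $(T_xX)^h$, so the
fiber of $N_f$ is a quotient of $T_xX/(T_xX)^h$. This proves the last
assertion for $g=h$, and the general case follows by conjugation.
\end{proof}

We abbreviate $\lambda_{-1}(N_f^*)$ to $\lambda$.\footnote{Thus
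$[N_f^*]=[f^*T_X^*]-[T_S^*]$. This is the class used in the proofs of
\cite{EG1}, although the statement of Proposition 4.7 in the arXiv
version displays the opposite sign.} By the lemma, at every point
$s=(g,x)$ of $S$ we have
\begin{equation}\label{e.det}
\chi_\lambda(g,s)=\det\left(1-g\mid N^*_{f,s}\right)\neq0 .
\end{equation}

\subsection{The self-intersection formula}

Because $f$ is unramified and separated, the diagonal is open and closed
in $S\times_XS$. Let $W$ be its complement. The points of $W$ are the
triples $(g,g',x)$ in which $g$ and $g'$ are distinct elements of
$\Psi\cap G_x$. We write $p_1,p_2$ for the two projections to $S$, from
$S\times_XS$ or from $W$. They are finite.

\begin{lemma}\label{l.self}
There is a class $\tau\in G_0(G,W)$ such that, for every bundle class
$b\in K(G,S)$,
$$
f^*f_*b=\lambda b+p_{1*}(p_2^*b\cap\tau).
$$
\end{lemma}

\begin{proof}
Put $\B=f_*\OO_S$, so that $S\times_XS$ is the relative spectrum of
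$\B\otimes_{\OO_X}\B$. The $(\B\otimes_{\OO_X}\B)$-modules
$\Tor_i^{\OO_X}(\B,\B)$ define coherent sheaves $\T_i$ on $S\times_XS$,
which vanish for $i>\dim X$. If $E$ is an equivariant vector bundle on
$S$, then $f_*E$ is flat over $\B$, and so
$$
\Tor_i^{\OO_X}(\B,f_*E)=\Tor_i^{\OO_X}(\B,\B)\otimes_\B f_*E,
$$
where the tensor product uses the second copy of $\B$. In other words,
\begin{equation}\label{e.tor}
L_if^*(f_*E)=p_{1*}(\T_i\otimes p_2^*E).
\end{equation}

We claim that $\T_i$ restricts to $\Lambda^iN_f^*$ on the diagonal.
\'Etale locally on $X$, the finite unramified map $f$ is a disjoint union
of closed embeddings $S_j\to X$ \cite[Tag 04HJ]{Sta}. These are regular
embeddings, as $S_j$ and $X$ are smooth. The diagonal is the union of the
spaces $S_j\times_XS_j=S_j$, and on $S_j$ the sheaf $\T_i$ is
$\Tor_i^{\OO_X}(\OO_{S_j},\OO_{S_j})$. For $i=1$ this is canonically the
conormal bundle, and the Koszul complex shows that the product
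$\Lambda^i\Tor_1\to\Tor_i$ is an isomorphism
\cite[Exp.~VII, \S2]{SGA6}.

All these sheaves and identifications are canonical and commute with flat
base change on $X$. So the local isomorphisms glue, proving the claim.
Base change along the action and the projection $G\times X\to X$ shows
that the sheaves and the identifications are equivariant. Now set
$\tau=\sum_i(-1)^i[\T_i|_W]$ and take the alternating sum of
\eqref{e.tor}.
\end{proof}

\subsection{The central idempotent}\label{ss.central}

By (K4) we have $G(G,S)=G(Z,X^h)$. The set $\{h\}$ is a conjugacy class
of $Z$, with maximal ideal $\m_h\subset R(Z)$. Following \cite{EG1}, the
summand $G(Z,X^h)_{\m_h}$ of $G(G,S)$ is called the \emph{central
summand}, and $\beta_{c_\Psi}$ denotes the component of $\beta$ in it.

Let $e\in K(G,S)=K(Z,X^h)$ be the idempotent bundle class $\eps_{\{h\}}$
given by Proposition~\ref{p.decomp} for the action of $Z$ on $X^h$. Then
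$\beta_{c_\Psi}=e\cap\beta$. If $k\in G$ fixes the point $s=(g,x)$ of
$S$, then
\begin{equation}\label{e.delta}
\chi_e(k,s)=
\begin{cases}1&\text{if }k=g,\\ 0&\text{if }k\neq g.\end{cases}
\end{equation}
This holds by construction when $g=h$, and by conjugation in general. In
particular $e$ does not depend on the choice of $h\in\Psi$, by
Corollary~\ref{c.idem}(a).

\begin{prop}\label{p.central}
If $b\in K(G,S)$ is a bundle class with $eb=b$, then
$$e\,f^*f_*b=\lambda b.$$
\end{prop}

\begin{proof}
Consider the idempotent $d=p_1^*e\cdot p_2^*e$ of $K(G,W)$. By
\eqref{e.delta}, its character at $(k,(g,g',x))$ vanishes unless
$g=k=g'$, which never happens on $W$. Hence $d$ annihilates $G_0(G,W)$,
by Proposition~\ref{p.nil}. Since $b=eb$, (K1) gives
$$
e\cap p_{1*}(p_2^*b\cap\tau)=p_{1*}\left(d\cap(p_2^*b\cap\tau)\right)=0 .
$$
It remains to multiply the formula of Lemma~\ref{l.self} by $e$.
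\end{proof}

\section{The localization formula}

We can now prove Theorem 5.1 and Corollary 5.2 of \cite{EG1}.

\begin{thm}[Edidin--Graham]\label{t.main}
Suppose that a linear algebraic group $G$ acts on a smooth algebraic
space $X$ with finite stabilizer. Let $\Psi$ be a semisimple conjugacy
class, with projection $f\colon S_\Psi\to X$. Then $\lambda_{-1}(N_f^*)$
acts invertibly on the central summand of $G(G,S_\Psi)$, and for every
$\alpha\in G(G,X)$,
\begin{equation}\label{e.main}
\alpha_\Psi=
f_*\left(\lambda_{-1}(N_f^*)^{-1}\cap(f^*\alpha)_{c_\Psi}\right).
\end{equation}
\end{thm}

There is an equivalent formula on the fixed locus
$\iota\colon X^h\to X$. Write $\iota^!\colon G(G,X)\to G(Z,X^h)$ and
$\iota_!\colon G(Z,X^h)\to G(G,X)$ for the maps which correspond to $f^*$
and $f_*$ under (K4). Let $\g$ and $\z$ be the Lie algebras of $G$ and
$Z$, and let a subscript $h$ indicate the component at $\m_h$.

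\begin{cor}\label{c.main}
Under the same hypotheses,
$$
\alpha_\Psi=\iota_!\left(\lambda_{-1}(N_\iota^*)^{-1}\cap
\lambda_{-1}((\g/\z)^*)\cap(\iota^!\alpha)_h\right).
$$
\end{cor}

\subsection{Proof of Theorem \ref{t.main}}

By \eqref{e.det} and \eqref{e.delta}, the character of the bundle class
$e\lambda$ is nonzero exactly where $\chi_e=1$. Corollary~\ref{c.idem}
therefore gives a polynomial $q$ with $e\lambda\,q(e\lambda)=e$. The
bundle class $b=e\,q(e\lambda)$ satisfies
$$eb=b,\qquad \lambda b=e.$$
Thus $\lambda$ acts invertibly on the central summand $e\cap G(G,S)$,
with inverse $b$. Put $u=f_*b\in K(G,X)$. By (K3), the right side of
\eqref{e.main} is
$$f_*(b\cap f^*\alpha)=u\cap\alpha .$$
In view of \eqref{e.component}, we must show that $u=\eps_\Psi$.

We have two identities in $K(G,S)$:
\begin{equation}\label{e.two}
e\,f^*u=e,\qquad e\,f^*\eps_\Psi=e .
\end{equation}
The first is Proposition~\ref{p.central}. The second holds because its
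two sides are idempotents with the same character, by \eqref{e.delta}.
Multiplying both identities by $b$ and applying $f_*$, we obtain
$$
u^2=u,\qquad u\,\eps_\Psi=u .
$$
So $u$ is an idempotent, and $\chi_u(g,x)=0$ when $g\notin\Psi$. When
$g\in\Psi$ and $gx=x$, the pair $s=(g,x)$ is a point of $S$ fixed by $g$.
Taking characters at $(g,s)$ in the first identity of \eqref{e.two} gives
$\chi_u(g,x)=1$. The idempotents $u$ and $\eps_\Psi$ thus have the same
character, and they are equal by Corollary~\ref{c.idem}(a). \qed

\subsection{Proof of Corollary \ref{c.main}}

As a fiber of the smooth map $S\to G/Z$, the subspace $X^h\subset S$ has
normal bundle $X^h\times\g/\z$. The inclusions
$T_{X^h}\subset T_S|_{X^h}\subset\iota^*T_X$ therefore give
$$
\lambda_{-1}(N_\iota^*)=\lambda_{-1}((\g/\z)^*)\cdot\lambda
\quad\text{in }K(Z,X^h).
$$
The left side acts invertibly on $G(Z,X^h)_{\m_h}$, by
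Theorem~\ref{t.main} applied to $Z$ and its class $\{h\}$. Substituting
the resulting expression for $\lambda^{-1}$ in \eqref{e.main} proves the
corollary. \qed

\begin{remark}
Suppose that $G$ is finite and $X$ is a point. Then $f_*$ is induction
from $Z$ to $G$, the class $e$ is the delta function at $h$, and
Lemma~\ref{l.self} is Mackey's formula. The identity $u=\eps_\Psi$ says
that this delta function induces the indicator function of $\Psi$.
\end{remark}

\section{Appendix}

For completeness we recall the proof of the fact from
\cite[\S6]{LMB} that was used in Proposition~\ref{p.nil}.

\begin{lemma}
If $G$ acts with finite stabilizers on a nonempty space $Y$, then $[Y/G]$
has a nonempty open substack of the form $[V/\Gamma]$, with $V$ an affine
scheme and $\Gamma$ a finite group.
\end{lemma}

\begin{proof}
The diagonal of $[Y/G]$ is separated because $G$ is, and unramified
because the stabilizers are finite and reduced. So $[Y/G]$ is a
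Deligne--Mumford stack \cite[Th\'eor\`eme 8.1]{LMB}, and it receives an
\'etale map from a nonempty affine scheme $V_0$. This map is separated
and quasi-finite, hence finite of constant degree $l\geq1$ over some
nonempty open substack $\mathcal U$. Let $V_1$ be the complement of the
diagonals in the $l$-fold fiber power of this cover of $\mathcal U$. It
is a torsor over $\mathcal U$ under the symmetric group $\Gamma$ on $l$
letters. It is also finite over an open subscheme of $V_0$, hence
quasi-affine. Any $\Gamma$-orbit in $V_1$ therefore has an affine open
neighborhood, and we take $V$ to be the intersection of the translates of
that neighborhood.
\end{proof}

\end{document}
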